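# Liouville theorems for $u_t-\Delta u=u^p+M|\nabla u|^{2p/(p+1)}$ without smallness of $M$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Zhang proved that this equation has no nontrivial nonnegative entire solution if $p<N(N+2)/(N-1)^2$ and $M>0$ is small. For $N\ge16$ we prove the same for every $M>0$ and every $1<p\le (N+2)/(N-2)$. This range of $p$ is optimal. In every dimension we treat all $M>0$ when $p\le1+4/N$, and all $p>1$ when $M$ exceeds an explicit constant. For $N=1$ we treat all $p>1$ and all $M>0$.

## 1. Introduction

We study nonnegative classical solutions of the scale-invariant equation
$$u_t-\Delta u=u^p+M|\nabla u|^q,\qquad p>1,\quad q=\frac{2p}{p+1}.\tag{1}$$
We say that **(L)** holds if the only such solution on $\mathbb R^N\times\mathbb R$ is $u\equiv0$. Put $p_S=\frac{N+2}{N-2}$ and $p_B=\frac{N(N+2)}{(N-1)^2}$, with $p_S=\infty$ for $N\le2$ and $p_B=\infty$ for $N=1$. For $N\geq2$ we have $p_B<p_S$.

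### Known results

* For $M=0$, (L) holds if $p<p_B$ (Bidaut-Véron [1]), and in fact if $p<p_S$ (Quittner [13]). It fails for $p\ge p_S$. Quittner's proof uses the variational structure, which is lost when $M\ne0$.
* Liang and Zhang [9, Theorem 1.8] proved (L) for $p<p_B$ and $0<M<\varepsilon_0(N,p)$. X. Li [8] extended this to $p<p_B$ and small $|M|$. These are the best results on (L) for $M\neq0$ that I know of.
* For $M\ge M_0=(6N(p+1))^{p/(p+1)}\big(\frac{p+1}{p-1}\big)^{1/2}$, Theorem 1.4 of [9] excludes nontrivial ancient solutions that satisfy both $u_t\le0$ and a growth condition.
* There is no positive *stationary* solution if $M$ is large (Bidaut-Véron, García-Huidobro and Véron [2]), or if $N\ge3$, $p\le p_S$ and $M>0$ (Ma, Wu and Zhang [10]). For every $p>p_S$, positive stationary solutions exist for all small $M>0$ [3, §3.2].

### New results

**Theorem.** *Let $1<p<\infty$ and $M>0$. Then* (L) *holds in each of the following cases.*

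* **(a)** *$N\ge16$, $p\le p_S$, and $M$ is arbitrary.*
* **(b)** *$N=1$, and $p$ and $M$ are arbitrary.*
* **(c)** *$N\ge1$, $p\le1+4/N$, and $M$ is arbitrary.*
* **(d)** *$N\ge1$, $p$ is arbitrary, and*
$$M\ge M_*:=(p-1)^{-\frac1{p+1}}\Big(\frac{N(p-1)+2}{q}\Big)^{\frac p{p+1}}.$$
* **(e)** *$N\ge1$, $p<p_S$, and $M<\varepsilon(N,p)$, for some $\varepsilon(N,p)>0$.*

No boundedness, growth, symmetry or monotonicity is assumed.

The main result is (a). Together with [3], it shows that **for $N\ge16$, (L) holds for all $M>0$ if and only if $p\le p_S$.** It includes the endpoint $p=p_S$, where (L) is false for $M=0$. Part (e) is only a compactness consequence of [13]. With it, the theorem contains [9, Theorem 1.8] in every dimension.

**Corollary.** *In each of the cases* (a)–(e), *every nonnegative solution on $\Omega\times(t_1,t_2)$, where $\Omega\subset\mathbb R^N$ is any domain, satisfies*
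$$u+|\nabla u|^{\frac2{p+1}}\le C(N,p,M)\Big((t-t_1)^{-\frac1{p-1}}+(t_2-t)^{-\frac1{p-1}}+\operatorname{dist}(x,\partial\Omega)^{-\frac2{p-1}}\Big).\tag2$$
*Terms involving an infinite distance are omitted.*

Thus blow-up on $\mathbb R^N$ is of type I. Also, ancient solutions tend to $0$ as $t\to-\infty$, so those with $u_t\le0$ vanish. Since
$$(M_*/M_0)^{p+1}\le12^{-p}\Big(\frac{p+1}{p-1}\Big)^{(p-1)/2}<1,$$
this removes the growth condition from [9, Theorem 1.4].

I do not prove the full statement (a) for $2\le N\le15$. The number 16 comes from the estimates, and I do not claim that it is a true threshold.

### Method

As in the elliptic work [10], two arguments cover complementary ranges of $M$.

In the lower range we construct a local entropy inequality (Section 3). We use the Obata-type vector field of Gidas and Spruck [6], weighted by a $P$-function. Weights of this kind appear in Ou's elliptic work [11]. The new ingredient is an energy that is adapted to $M$ and is quartic for large gradients.

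In the upper range we use an inequality of Li–Yau type [7] (Section 4). For $M=0$, such inequalities were studied in [4, 5].

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. Notation introduced in Sections 3–6 is local to its section. Fix a smooth compactly supported $\phi$ with $0\le\phi\le1$ and $\phi=1$ near the origin. For $R\ge1$ put $\phi_R(x,t)=\phi(x/R,t/R^2)$.

We use three standard facts.

1. If $u>0$ solves (1), then $u_t$ and $u_{x_i}$ belong to $C^{2,1}$. This follows from Schauder theory, because the nonlinearity has locally Hölder first derivatives.
2. By interior estimates, solutions with $u+|\nabla u|$ uniformly bounded and $(p,M)$ in a compact set are precompact in $C^{2,1}_{\rm loc}$.
3. A nontrivial nonnegative entire solution with $u+|\nabla u|$ bounded is positive. Indeed, it solves a linear equation with bounded coefficients, so the strong maximum principle and forward uniqueness apply.

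We call a solution as in fact 3 a *bounded solution*.

**Lemma 1.** *Let $M\ge0$. If there is no bounded solution, then* (2) *and* (L) *hold. Moreover, the set of $(p,M)\in(1,\infty)\times[0,\infty)$ for which* (L) *holds is relatively open.*

*Proof.* These are the rescaling arguments of [12, 14]. Let $\mathcal M=u^{(p-1)/2}+|\nabla u|^{(p-1)/(p+1)}$, and let $d$ be the parabolic distance to the boundary of the cylinder. It suffices to bound $\mathcal M d$ uniformly over all solutions on all bounded cylinders. Exhaustion then gives (2) and (L).

Suppose there is no such bound. The doubling lemma [12, Part I, Lemma 5.1] gives solutions $u_k$ and points $P_k$ such that $\mathcal M_k(P_k)d(P_k)>2k$, and $\mathcal M_k\le2\mathcal M_k(P_k)$ within distance $k/\mathcal M_k(P_k)$ of $P_k$. Translate $P_k$ to the origin, and use the scaling $u\mapsto \sigma^{2/(p-1)}u(\sigma x,\sigma^2t)$ to make $\mathcal M_k(0,0)=1$. A subsequence converges to a bounded solution, a contradiction.

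For openness, suppose that (L) fails at $(p_k,M_k)\to(p,M)$. By the first part there are bounded solutions $u_k$. Normalize them so that $\sup\mathcal M_k=1$ and $\mathcal M_k(0,0)\ge\frac12$. A subsequential limit shows that (L) fails at $(p,M)$. ∎

Part (e) follows from Lemma 1 and Quittner's theorem. For (a)–(d) it remains to exclude bounded solutions.

**Lemma 2.** *Let $k>N+2$. There do not exist continuous functions $\omega>0$, $h>0$, $\Theta\ge1$, a locally Lipschitz vector field $F$ and a locally Lipschitz function $e$ on $\mathbb R^N\times\mathbb R$ such that, almost everywhere,*
$$\operatorname{div}F-e_t\ge c\,\omega\Theta^2,\qquad |F|\le C\omega\Theta h,\qquad|e|\le C\omega h^2,\qquad\omega h^k\le C.$$

*Proof.* Test the first inequality with $\phi_R^k$ and use Young's inequality:
$$\begin{aligned}
c\iint\omega\Theta^2\phi_R^k&\le C\iint\omega\big(R^{-1}\Theta h\phi_R^{k-1}+R^{-2}h^2\phi_R^{k-2}\big)\\
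&\le\frac c2\iint\omega\Theta^2\phi_R^k+CR^{-k}\iint_{\operatorname{supp}\phi_R}\omega h^k .
\end{aligned}$$
Hence $\iint\omega\phi_R^k\le CR^{N+2-k}\to0$, which contradicts $\omega>0$. ∎

**Parameters.** Put
$$\beta=\frac2{p-1},\qquad n=2\beta+2.$$
Then $p=\frac{n+2}{n-2}$ and $q=1+\frac2n$, and $p\le p_S$ means $n\ge N$. Define $\delta>0$ and $c_0$ by
$$c_0=\frac n2+\Big(1-\frac1q\Big)\delta,\qquad qM\beta^{q/2}=\delta\,c_0^{\,q/2-1}.\tag3$$
The right side of the second equation increases strictly from $0$ to $\infty$ with $\delta$, so $\delta$ is uniquely determined.

Part (a) follows from Proposition 3, which treats $\delta\le4$, and Proposition 4, which treats $\delta\ge4$.

## 3. An entropy inequality

**Proposition 3.** *If $n\ge\max(N,16)$ and $0<\delta\le4$, then* (1) *has no positive entire solution.*

### 3.1. Change of variables

Suppose that $u$ is such a solution. Let $v=\sqrt{\beta c_0}\,u^{-1/\beta}$ and $s=|\nabla v|$. Since
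$$u_t-\Delta u=\beta uv^{-2}\Big[v(\Delta v-v_t)-\frac n2s^2\Big],$$
equations (1) and (3) give
$$v(\Delta v-v_t)=\frac n2s^2+c_0+\frac\delta qs^q=w(m-\delta\rho).\tag4$$
Here and below,
$$m=n+\delta,\qquad w=\frac{1+s^2}2,\qquad r=\frac{s^2-1}{s^2+1}\in[-1,1),\qquad \rho=\frac1w\Big(\frac{s^2-1}2-\frac{s^q-1}q\Big).$$
Note that $1/w=1-r$ and $s^2=w(1+r)$. We regard $\rho$ as a function of $r$.

From $s-1\le\frac{s^q-1}q\le\frac{s^2-1}2$ we get
$$0\le\rho\le\frac{(s-1)^2}{1+s^2}\le r^2.\tag5$$
From $s\frac d{ds}=(1-r^2)\frac d{dr}$ and $s\frac d{ds}(w\rho)=s^2-s^q$ we get
$$(1-r^2)\rho'=r(\vartheta-\rho),\qquad\vartheta:=1-\frac{2(q-1)}q\cdot\frac{s^q-1}{s^2-1}\in[0,1],\tag6$$
where $\vartheta$ is extended continuously to $s=1$.

Let $\nu=\nabla v/s$, or any unit vector where $s=0$. Define
$$L=\frac vwD^2v,\qquad K=L-I,\qquad\zeta=K\nu\cdot\nu,\qquad\gamma=\operatorname{tr}L-m,\qquad T=\frac{vv_t}w,\qquad\omega=v^{-m-2}w^3.$$
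Equation (4) says that $\gamma=T-\delta\rho$. We also have
$$v\nabla w=wL\nabla v,\qquad v\nabla r=(1-r)L\nabla v.\tag7$$

### 3.2. Three identities

**First identity.** For a function $\chi(r)$, let $X_\chi=v^{-m-1}w^2\chi(r)\nabla v$ and $J_\chi=\omega^{-1}\operatorname{div}X_\chi$. By (7),
$$J_\chi=\chi\,(\gamma-mr-1-r)+\big[2(1+r)\chi+(1-r^2)\chi'\big](1+\zeta).$$
In particular, by (6),
$$\begin{aligned}
J_r&=r\gamma-(mr^2-1-r)+(1+r)^2\zeta,\\
J_\rho&=\rho\gamma-mr\rho+\rho+\vartheta r+\big((2+r)\rho+\vartheta r\big)\zeta.
\end{aligned}\tag8$$

**Second identity.** Let $Y_0=v^{-m}w\,(D^2v\,\nabla v-\Delta v\,\nabla v)$. The vector field in parentheses has divergence $|D^2v|^2-(\Delta v)^2$. Hence
$$\omega^{-1}\operatorname{div}Y_0=|L|^2-(m+\gamma)^2+(1+r)\big[|L\nu|^2-(m+\gamma)(1+\zeta)-m(1+\zeta-m-\gamma)\big].$$
Put
$$Y=Y_0+(m-1)X_1=v^{-m-1}w^2(K-\gamma I)\nabla v.$$
Using $|L|^2=|K|^2+2(m+\gamma)-N$ and $|L\nu|^2=|K\nu|^2+2\zeta+1$, we obtain
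$$\omega^{-1}\operatorname{div}Y=|K|^2+m-N-\gamma^2+(m-1)r\gamma+(1+r)\big(|K\nu|^2-\gamma\zeta\big).\tag9$$

**Third identity.** For a function $\mathcal E(w)$,
$$\begin{aligned}
\operatorname{div}(v^{-m}\mathcal E'v_t\nabla v)-(v^{-m}\mathcal E)_t
&=v_t\big[\operatorname{div}(v^{-m}\mathcal E'\nabla v)+mv^{-m-1}\mathcal E\big]\\
&=\omega T\Big[\frac{\mathcal E'}w(\gamma-mr)+\mathcal E''(1+r)(1+\zeta)+\frac{m\mathcal E}{w^2}\Big].
\end{aligned}\tag{10}$$
Since $w-1=wr$, the last bracket equals

* $(1-r)\gamma$ when $\mathcal E=w-1$;
* $r\gamma-\frac m2r^2+(1+r)(1+\zeta)$ when $\mathcal E=\frac12(w-1)^2$.

### 3.3. The entropy and its flux

Let $\lambda=\frac{2(m-1)}{m-4}$ and $\mu=\lambda-1$. Since $m\ge16+\delta$,
$$2\le\lambda\le\tfrac52,\qquad1\le\mu\le\tfrac32,\qquad\lambda m=2m-2+4\lambda\le2m+8,\qquad\frac\lambda{4m}\le\frac1{24}.\tag{11}$$
Choose
$$\mathcal E(w)=\lambda\Big(1+\frac m\delta\Big)(w-1)+\frac\lambda2(w-1)_+^2,\qquad
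\chi(r)=\begin{cases}r/4+\rho,&r\ge0,\\ r/2-\rho,&r<0,\end{cases}$$
and set
$$F=Y-\delta X_\chi+v^{-m}\mathcal E'(w)v_t\nabla v,\qquad e=v^{-m}\mathcal E(w).$$

Both $\chi$ and $\mathcal E'$ are locally Lipschitz functions of $\nabla v$, so $F$ and $e$ are locally Lipschitz. The identities above hold almost everywhere. On $\{s=0\}$ we read $(1-r^2)\rho'$ as its limit $0$. On $\{r=0\}$ we have $\nabla w=0$, and hence $1+\zeta=0$, almost everywhere, so the jumps of $\chi'$ and $\mathcal E''$ do not matter.

Write $\zeta=\delta z$, $T=\delta\tau$ and $\gamma=\delta g$, so that $g=\tau-\rho$. Combine (8)–(10), and use $m-N\ge\delta$ and $|K\nu|^2\ge\zeta^2$. This gives
$$\omega^{-1}(\operatorname{div}F-e_t)\ge|K|^2-\zeta^2+\delta\,(Q_1+\delta Q_2),\tag{12}$$
with $Q_1$ and $Q_2$ written out in the next two subsections. We show that $Q_1+\delta Q_2$ has a positive lower bound for all real $z$ and $\tau$.

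### 3.4. The case $r\ge0$

The choice of $\lambda$ gives
$$(m-1)r+\lambda\Big(1+r-\frac m2r^2\Big)=\lambda(1-r)\Big(1+\frac{mr}2\Big).$$
Therefore
$$\begin{aligned}
Q_1&=1-\vartheta r-(1-r)\rho+\tfrac14(mr^2-1-r)+\lambda(1-r)\Big[m\tau^2+\big(1+\tfrac{mr}2-m\rho\big)\tau\Big],\\
Q_2&=(2+r)z^2+\Big[\mu(1+r)\tau-\tfrac14(1+r)^2-\rho-\vartheta r\Big]z+(\tau-\rho)\big(\mu\tau-\tfrac r4\big).
\end{aligned}$$

**Estimate of $Q_1$.** The bracket in $Q_1$ is at least $-\frac1{4m}(1+\frac{mr}2-m\rho)^2$. Since $0\le\rho\le r$,
$$\big(1+\tfrac{mr}2-m\rho\big)^2\le\big(1+\tfrac{mr}2\big)^2-2m\rho.$$
The resulting term $\frac\lambda2(1-r)\rho$ absorbs $-(1-r)\rho$. By $\vartheta\le1$ and (11),
$$\begin{aligned}
Q_1&\ge\frac34-\frac54r+\frac m4r^2-(1-r)\Big(\frac1{24}+\frac58r+\frac{m+4}8r^2\Big)\\
&=\frac{17}{24}-\frac{11}6r+\frac{m+1}8r^2+\frac{m+4}8r^3.
\end{aligned}$$

**Estimate of $Q_2$.** Let $\xi=(1+r)z-\rho$. The terms containing $\tau$ satisfy
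$$\mu\tau^2+\Big(\mu\xi-\frac r4\Big)\tau\ge-\frac\mu4\xi^2+\frac{r\xi}8-\frac{r^2}{64\mu}\ge-\frac38\xi^2+\frac{r\xi}8-\frac{r^2}{64}.$$
Hence
$$Q_2\ge\Big[2+r-\frac38(1+r)^2\Big]z^2-Bz-\frac38\rho^2+\frac{r\rho}8-\frac{r^2}{64},$$
where
$$B=\vartheta r+\frac{(1+r)(2+r)}8+\frac{1-3r}4\rho.$$
The coefficient of $z^2$ is at least $\frac32$. By (5) and $2r(1-3r)\le1-r$,
$$-\frac{r^2}2\le\frac{1-3r}4\rho\le\frac{r(1-r)}8,$$
so $0\le B\le\frac14+\frac32r$. Also $-\frac38\rho^2+\frac18r\rho\ge-\frac14\rho^2\ge-\frac14r^3$. Minimizing in $z$ gives
$$Q_2\ge-\frac{(1+6r)^2}{96}-\frac{r^2}{64}-\frac{r^3}4.$$

**The sum.** Using first $m\ge16+\delta$ and then $\delta\le4$,
$$\begin{aligned}
Q_1+\delta Q_2&\ge\frac{17}{24}-\frac{11}6r+\frac{17}8r^2+\frac52r^3-\delta\Big(\frac1{96}+\frac r8+\frac{17}{64}r^2+\frac{r^3}8\Big)\\
&\ge\frac23-\frac73r+\frac{17}{16}r^2+2r^3\\
&=2r\Big(r-\frac12\Big)^2+\Big(\frac74r-\frac{17}{21}\Big)^2+\frac5{441}\ \ge\ \frac5{441}.
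\end{aligned}$$

### 3.5. The case $r=-a$ with $0<a\le1$

Here
$$\begin{aligned}
Q_1&=1-\vartheta a+\tfrac12(ma^2-1+a)+(ma+1)\rho-(m-1)ag+\ell g(g+\rho),\\
Q_2&=(2-a)z^2-(1-a)gz-Sz-g^2+\big(\tfrac a2+\rho\big)g+\lambda(1+a)g(g+\rho),
\end{aligned}$$
where
$$\ell=\lambda m(1+a)\in[2m,4m+16],\qquad S=\tfrac12(1-a)^2+\vartheta a-(2-a)\rho.$$

**Estimate of $Q_1$.** Since $\rho\le a$, the terms containing $g$ are at least
$$-\frac{((m-1)a-\ell\rho)^2}{4\ell}\ge-\frac m8a^2+\frac{m-1}2a\rho-(m+4)a\rho.$$
Thus
$$Q_1\ge\frac{1-a}2+\frac{3m}8a^2+\frac{m-7}2a\rho.$$

**Estimate of $Q_2$.** By (5) and (6), $|S|\le\frac12(1+a^2)$. We use the three inequalities
$$(1-a)(z^2-gz)\ge-\frac{1-a}4g^2,\qquad z^2-Sz\ge-\frac{1+3a^2}{16},\qquad(\lambda-2)(1+a)g(g+\rho)\ge-\frac{a\rho}4.$$
The remaining terms in $g$ are
$$\frac{3+9a}4g^2+\Big(\frac a2+(3+2a)\rho\Big)g\ \ge\ -\frac{(a/2+5\rho)^2}{3+9a}\ \ge\ -\frac{a^2}{12}-\frac52a\rho.$$
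The last step uses $(a/2+5\rho)^2\le a^2/4+5(1+5a)a\rho$. Since $\frac3{16}+\frac1{12}\le\frac38$,
$$Q_2\ge-\frac1{16}-\frac38a^2-\frac{11}4a\rho.$$

**The sum.** Using $m\ge16+\delta$, $\delta\le4$ and $\rho\le a$,
$$Q_1+\delta Q_2\ge\frac14-\frac a2+6a^2-\frac92a\rho\ge\frac14-\frac a2+\frac32a^2\ge\frac5{24}.$$

### 3.6. End of the proof

For fixed $m$ and $\delta$, the expression $Q_1+\delta Q_2$ is a quadratic polynomial in $(z,\tau)$ with bounded coefficients. The quadratic part of $Q_1$ is nonnegative. The quadratic part of $Q_2$ is at least $(\tau+\frac{1+r}2z)^2+\frac32z^2$ if $r\ge0$, and at least $z^2+\frac34\tau^2$ if $r<0$.

Together with the positive lower bounds above, this yields $Q_1+\delta Q_2\ge c(1+z^2)$. Since $|K|^2\ge\zeta^2$, inequality (12) gives
$$\operatorname{div}F-e_t\ge c\,\omega\Theta^2,\qquad\Theta:=1+|K|.$$

Let $h=v/\sqrt w$. We have $w\ge\frac12$, $|\gamma|+|T|\le C\Theta$, $|\chi|\le C$, $|\mathcal E'|\le Cw$ and $|\mathcal E|\le Cw^2$. Hence
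$$|F|\le Cv^{-m-1}w^{5/2}\Theta=C\omega\Theta h,\qquad|e|\le C\omega h^2,\qquad\omega h^{m+2}=w^{(4-m)/2}\le C.$$
Since $m>N$, this contradicts Lemma 2 with $k=m+2$. ∎

## 4. A Li–Yau inequality

**Proposition 4.** *Let $M>0$. There is no bounded solution if either*

1. *$p\le1+4/N$, or*
2. *$n\ge\max(N,16)$ and $\delta\ge4$.*

*Proof.* Let $u$ be a bounded solution and let $\alpha>0$. Put
$$W=\log u,\qquad A=|\nabla W|^2,\qquad f=u^{p-1},\qquad H=\frac{M|\nabla u|^q}u=MA^{q/2}f^{1-q/2},\qquad Z=\alpha A-W_t.$$
Then $W_t=\Delta W+A+f+H$. Define
$$\mathbf b=qM|\nabla u|^{q-2}\nabla u,\qquad\mathcal L=\partial_t-\Delta-(2\nabla W+\mathbf b)\cdot\nabla,\qquad V=(p-1)f+(q-1)H.$$
The field $\mathbf b$ is bounded.

Differentiating the equation for $W$ gives $\mathcal LW_t=VW_t$ and $\mathcal LA=2VA-2|D^2W|^2$. Since $|D^2W|^2\ge(\Delta W)^2/N$, we obtain $\mathcal LZ\le-\mathcal Q_\alpha$, where
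$$\mathcal Q_\alpha(Z,A,f)=\frac{2\alpha}N\big(Z+(1-\alpha)A+f+H\big)^2-V(Z+\alpha A).$$
Regard $\mathcal Q_\alpha$ as a function on $[0,\infty)^3$. It is continuous and homogeneous of degree two.

**Step 1.** *There is $\alpha_0>0$ such that $\mathcal Q_{\alpha_0}\ge0$, with equality possible only on the ray $\{A=0,\ Z=f\}$.*

Write $y=Z+\alpha_0A$.

In case 1 take $\alpha_0=\frac12$. Then
$$N\mathcal Q_{\alpha_0}\ge(y-f-H)^2+\big(4-N(q-1)\big)Hy.$$
Since $N(q-1)<4$, the claim follows.

In case 2 take $\alpha_0=\frac n{2(n-2)}$ and put $X=A/\beta$. Then $y\ge\frac n4X$ and $(n-2)V=4(f+H)-2qH$. As $N\le n$,
$$\begin{aligned}
(n-2)\mathcal Q_{\alpha_0}&\ge(y-X+f+H)^2-4(f+H)y+2qHy\\
&=(y+X-f-H)^2-2y(2X-qH).
\end{aligned}\tag{13}$$
If $X=0$, the right side is $(y-f)^2$. If $X>0$, we may assume $X=1$ by homogeneity. By (3),
$$\theta:=qH=\delta(f/c_0)^{1/(p+1)}.$$
If $\theta>2$, the right side of (13) is positive.

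Otherwise write $\theta=2(1-\xi^2)$ with $0\le\xi\le1$. Since $\theta\le2$ and $\delta\ge4$,
$$f=c_0\Big(\frac\theta\delta\Big)^{p+1}\le c_0\frac{\theta^2}{\delta^2}\le\frac{n\theta}{16}+\Big(1-\frac1q\Big)\theta.$$
The first inequality is strict if $\theta>0$. Thus $f+H\le(\frac n8+2)(1-\xi^2)$. The function $y-2\xi\sqrt y$ increases for $y\ge1$, and $y\ge n/4$. Therefore
$$y+1-f-H-2\xi\sqrt y\ \ge\ \Big(\frac n8+2\Big)\xi^2-\sqrt n\,\xi+\frac n8-1\ \ge\ 0.$$
The last inequality holds because the discriminant is $-(n-16)(n+8)/16\le0$.

The first of these two inequalities is strict if $\theta>0$. If $\theta=0$, the middle expression equals $(\sqrt n/2-1)^2>0$. Hence
$$(y+1-f-H)^2>4\xi^2y=2y(2-\theta),$$
and the right side of (13) is positive. This proves Step 1.

**Step 2.** On the simplex $\{Z+A+f=1\}$, the function $\mathcal Q_{\alpha_0}$ can vanish only at $(\frac12,0,\frac12)$. At that point $\partial_\alpha\mathcal Q_\alpha=2/N>0$. By continuity and compactness, $\mathcal Q_\alpha>0$ on the whole simplex for some $\alpha$ slightly larger than $\alpha_0$. Fix this $\alpha$. By homogeneity,
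$$\mathcal LZ\le-cZ(Z+A)\qquad\text{wherever }Z>0.$$

**Step 3.** Let $\eta=\phi_R^2$. At a positive maximum of $\eta Z$,
$$0\le\mathcal L(\eta Z)=\eta\mathcal LZ+Z\Big(\mathcal L\eta+\frac{2|\nabla\eta|^2}\eta\Big)\le Z\Big[-c\eta(Z+A)+\frac CR\big(1+\sqrt{\eta A}\big)\Big].$$
Young's inequality gives $\eta Z\le C/R$ there, and hence everywhere. Letting $R\to\infty$ yields $Z\le0$, that is,
$$u\,u_t\ge\alpha|\nabla u|^2.\tag{14}$$

So $u$ is bounded and nondecreasing in $t$. Its translates $u(\cdot,\cdot+k)$ converge in $C^{2,1}_{\rm loc}$ to a positive stationary solution. By (14), this limit is constant. No positive constant solves (1), a contradiction. ∎

Parts (a) and (c) are now proved.

## 5. Large $M$: proof of (d)

Let $u$ be a bounded solution. Put
$$G=u^p+M|\nabla u|^q,\qquad Z=\tfrac12G-u_t,$$
so that $-\Delta u=Z+G/2$. It suffices to prove $Z\le0$. Indeed, the inequality $u_t\ge u^p/2$ then forces blow-up in finite time.

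The function $Z$ is bounded. Suppose that $\sup Z>0$. After passing to a limit of translates, which is again a bounded solution, we may assume that the supremum is attained at some point $(x_0,t_0)$. At this point $\Delta u<0$.

We claim that $\nabla u(x_0,t_0)\ne0$. Otherwise, choose a unit vector $\mathbf e$ with $D^2u(x_0,t_0)\mathbf e\ne0$. The function $Z-\frac M2|\nabla u|^q$ is $C^2$ in $x$, and $q<2$. Hence, for small $h>0$,
$$Z(x_0+h\mathbf e,t_0)+Z(x_0-h\mathbf e,t_0)-2Z(x_0,t_0)\ge ch^q-Ch^2>0.$$
This contradicts maximality and proves the claim. In particular, $Z$ is $C^{2,1}$ near $(x_0,t_0)$.

Let $\mathcal L=\partial_t-\Delta-qM|\nabla u|^{q-2}\nabla u\cdot\nabla$. Then
$$\mathcal Lu=u^p-(q-1)M|\nabla u|^q,\qquad\mathcal Lu_t=pu^{p-1}u_t,\qquad\mathcal Lu_{x_i}=pu^{p-1}u_{x_i}.$$
Let $B$ be the Hessian of $\xi\mapsto M|\xi|^q$ at $\xi=\nabla u$. It is positive definite, and the chain rule gives
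$$\mathcal LZ=pu^{p-1}Z-\tfrac12p(p-1)u^{p-2}|\nabla u|^2-\tfrac12\operatorname{tr}\big(B(D^2u)^2\big).$$
Put $\kappa=q/(N+\frac2{p-1})$. By the Cauchy–Schwarz inequality,
$$\operatorname{tr}\big(B(D^2u)^2\big)\ge\frac{(\Delta u)^2}{\operatorname{tr}B^{-1}}=\kappa M|\nabla u|^{q-2}\Big(Z+\frac G2\Big)^2\ge2\kappa M|\nabla u|^{q-2}GZ.$$
Since $q/p=2-q$, the weighted arithmetic–geometric mean inequality gives
$$G\ge p(p-1)^{-\frac{p-1}p}M^{\frac1p}u^{p-1}|\nabla u|^{2-q}.$$
Thus, at $(x_0,t_0)$,
$$0\le\mathcal LZ<pu^{p-1}Z\Big[1-\kappa(p-1)^{-\frac{p-1}p}M^{\frac{p+1}p}\Big].$$
The bracket is nonpositive exactly when $M\ge M_*$, a contradiction. ∎

## 6. Dimension one: proof of (b)

Let $u$ be a positive entire solution. Put
$$f=u^p,\qquad A=\frac{u_x^2}u,\qquad g=u_{xx}+f,\qquad H=M|u_x|^q=MA^{q/2}f^{1-q/2}.$$
Then $u_t=g+H$ and $H\le M(A+f)$. For $\Lambda>0$ define
$$F=\Lambda\Big(u_t-\frac H{q+1}\Big)u_x-\Big(f+\frac p3A\Big)u_x,\qquad e=\Lambda\Big(\frac{u_x^2}2-\frac{u^{p+1}}{p+1}\Big).$$
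Since $(Hu_x)_x=(q+1)Hu_{xx}$, direct differentiation gives
$$F_x-e_t=\Lambda(g^2+Hf)+f^2+\frac p3A^2-g(f+pA).$$
For large $\Lambda$, the right side is at least $c(|g|+A+f)^2$.

Take
$$\omega=(A+f)^2,\qquad\Theta=1+\frac{|g|}{A+f},\qquad h=\Big(\frac u{A+f}\Big)^{1/2},\qquad k=\frac{4p}{p-1}>3.$$
Then $|F|\le C\omega\Theta h$, $|e|\le C\omega h^2$, and $\omega h^k=\big(f/(A+f)\big)^{2/(p-1)}\le1$. This contradicts Lemma 2. ∎

This completes the proof of the Theorem. The Corollary follows from Lemma 1.

## References

1. M.-F. Bidaut-Véron, *Initial blow-up for the solutions of a semilinear parabolic equation with source term*, in Équations aux dérivées partielles et applications, Gauthier-Villars, 1998.
2. M.-F. Bidaut-Véron, M. García-Huidobro, L. Véron, *A priori estimates for elliptic equations with reaction terms involving the function and its gradient*, Math. Ann. 378 (2020); arXiv:1810.12230.
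3. M.-F. Bidaut-Véron, M. García-Huidobro, L. Véron, *Radial solutions of scaling invariant nonlinear elliptic equations with mixed reaction terms*, arXiv:1812.08418.
4. D. Castorina, G. Catino, C. Mantegazza, *Semilinear Li & Yau inequalities*, arXiv:2201.02530.
5. H.-J. Chen, S.-Z. Du, Y.-X. Ma, *Li-Yau inequality and Liouville property to a semilinear heat equation on Riemannian manifolds*, arXiv:2311.01381.
6. B. Gidas, J. Spruck, *Global and local behavior of positive solutions of nonlinear elliptic equations*, Comm. Pure Appl. Math. 34 (1981).
7. P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).
8. X. Li, *Liouville theorems for semilinear parabolic equations involving the nonlinear gradient term*, arXiv:2610.28481.
9. W. Liang, Z. Zhang, *A priori estimates and Liouville-type theorems for the semilinear parabolic equations involving the nonlinear gradient source*, arXiv:2408.02893.
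10. X.-N. Ma, W. Wu, Q. Zhang, *Liouville theorem for elliptic equations involving the sum of the function and its gradient in $\mathbb R^n$*, arXiv:2311.04641.
11. Q. Ou, *On the classification of entire solutions to the critical $p$-Laplace equation*, arXiv preprint, 2022.
12. P. Poláčik, P. Quittner, Ph. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems*, Part I, Duke Math. J. 139 (2007); Part II, Indiana Univ. Math. J. 56 (2007).
13. P. Quittner, *Optimal Liouville theorems for superlinear parabolic problems*, Duke Math. J. 170 (2021); arXiv:2003.13223.
14. Ph. Souplet, *Universal estimates and Liouville theorems for superlinear problems without scale invariance*, arXiv:2202.02955.
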